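\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\Sb}{\overline{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\charb}{char}
\newcommand{\stmt}[2]{\par\medskip\noindent{\bf #1}. {\it #2}\par\medskip}

\begin{document}

\begin{center}
{\sc Serre's bound for the finite subgroups of the Cremona group\\
of rank $2$: a proof by counting points}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

Fix a field $k$ and a prime $\ell\neq\charb(k)$, and write
$\Cr(k)=\Aut_k k(X,Y)$ for the Cremona group of rank $2$. How large can a
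finite $\ell$-subgroup of $\Cr(k)$ be?

Minkowski [Mi 87] answered the same question for $\GL_n(\Q)$, by reducing
modulo a suitable prime. For the Cremona group, Dolgachev and Iskovskikh
[DI 09] found out when there is an element of order $\ell$. Serre [Se 09]
then obtained the exact bound for all $k$ and $\ell$ (Theorem 2.1 below).
Here are two instances of his result.

\stmt{Theorem}{The least common multiple of the orders of the finite
subgroups of $\Cr(\Q)$ is $2^7\cdot3^3\cdot5\cdot7$. For the subgroups of
$\Cr(\F_q)$ of order prime to $q$, it is $(q^4-1)(q^6-1)$, multiplied by $3$
when $q\equiv4$ or $7\pmod 9$.}

The hard part is the upper bound. In [Se 09] the group is made to act on a
conic bundle or on a Del Pezzo surface, and the nine possible degrees are
examined in turn. This requires information on the automorphism group in each
degree, and the bounds of [Se 07] for finite subgroups of tori and of
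semisimple groups.

We give a shorter proof. As noted in [Se 09, \S2.7], it is enough to treat
finite fields, although that reduction is set aside there as unhelpful. Its
advantage is that one can count points: if a group acts freely on a finite
set, its order divides the size of the set.

\smallskip

a) Suppose that $k$ has no primitive $\ell$-th root of unity; for $k=\Q$ this
covers all odd primes. We show that the order of the group divides
$h(q^r)$ for a single monic quadratic polynomial $h$ and many exponents $r$.
Three of these exponents give the exact bound. No minimal model is used.

\smallskip

b) Suppose that $k$ has a primitive $\ell$-th root of unity. Here we do use the
minimal model theorem. A congruence for the number of points then settles all
Del Pezzo surfaces, except the cubic when $\ell=3$ and those of even degree
when $\ell=2$. Each of these two exceptions has a short direct argument.

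\smallskip

Thus Chebotarev's theorem and Weil's formula for the number of points of a
rational surface replace both the analysis by degree and the bounds of
[Se 07]. The notation and the statement are in \S\S1--2. The construction of
large subgroups, which is Serre's, is recalled in \S3. The upper bound is
proved in \S4.

\section{The invariants $t$ and $m$}

We write $v$ for the $\ell$-adic valuation, and $v(A)=v(|A|)$ for a finite
group $A$. Choose a separable closure $k_s$ of $k$, with Galois group $\Gamma$.
Let $z_j\in k_s$ denote a primitive $j$-th root of unity, and let
$\chi_n:\Gamma\to(\Z/\ell^n\Z)^*$ give the action of $\Gamma$ on the group
$\mu_{\ell^n}$ of $\ell^n$-th roots of unity.

\subsection{Definitions}

For $\ell>2$, put
$$t=[k(z_\ell):k],\qquad m=\sup\{n : z_{\ell^n}\in k(z_\ell)\}\geqslant1.$$
The integer $t$ divides $\ell-1$. The image of $\chi_n$ is cyclic; its order is
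$t$ for $1\leqslant n\leqslant m$, and $t\ell$ for $n=m+1$.

For $\ell=2$ we only need
$$m=\sup\{n : z_{2^n}+z_{2^n}^{-1}\in k\}
   =\sup\{n : \chi_n(\Gamma)\subset\{\pm1\}\}\geqslant2.$$
In both cases $m$ may be infinite.

\subsection{Example: $k=\F_q$}

For $\ell>2$, the invariant $t$ is the order of $q$ modulo $\ell$, and
$m=v(q^t-1)$. Hence, for $j\geqslant1$,
\begin{equation}
v(q^j-1)=\begin{cases} m+v(j)&\text{if $t$ divides $j$,}\\
0&\text{otherwise.}\end{cases}\tag{1.2.1}
\end{equation}
For $\ell=2$, $m$ is the largest $n$ such that $q\equiv\pm1\pmod{2^n}$. Hence
\begin{equation}
v(q-1)\leqslant m,\qquad v(q^j-1)=m+v(j)\quad\text{for $j$ even.}\tag{1.2.2}
\end{equation}

\section{Statement of the main theorem}

\subsection{The bound}

With $\varphi$ denoting Euler's function, set
$$M(k,\ell)=\begin{cases}
2m+3&\text{if $\ell=2$,}\\
4&\text{if $\ell=3$ and $t=m=1$,}\\
2m+1&\text{if $\ell=3$ and $(t,m)\neq(1,1)$,}\\
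2m&\text{if $\ell>3$ and $t\in\{1,2\}$,}\\
m&\text{if $\ell>3$ and $t\in\{3,4,6\}$,}\\
0&\text{if $\ell>3$ and $\varphi(t)>2$.}
\end{cases}$$

\stmt{Theorem 2.1 {\rm([Se 09])}}{{\rm(i)} Every finite subgroup $A$ of
$\Cr(k)$ satisfies $v(A)\leqslant M(k,\ell)$.

{\rm(ii)} For every integer $n$ with $0\leqslant n\leqslant M(k,\ell)$, some
subgroup of $\Cr(k)$ has order $\ell^n$.}

\subsection{Examples}

Over $\Q$ we have $m=2$ for $\ell=2$, and $(t,m)=(\ell-1,1)$ for $\ell>2$.
So $M(\Q,\ell)$ is $7,3,1,1$ for $\ell=2,3,5,7$, and $0$ for larger $\ell$.
Over $\F_q$, formulae (1.2.1) and (1.2.2) give
$M(\F_q,\ell)=v\big((q^4-1)(q^6-1)\big)$, except that $1$ must be added when
$\ell=3$ and $t=m=1$, that is, when $\ell=3$ and $q\equiv4$ or $7\pmod9$. This
yields the theorem quoted in the introduction.

\section{Proof of Theorem 2.1.(ii)}

The groups below are those of [Se 09, \S3]. A finite $\ell$-group has subgroups
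of every order dividing its own. It is therefore enough to reach the order
$\ell^{M(k,\ell)}$, or arbitrarily large orders if $M(k,\ell)=\infty$.

\subsection{The case $\ell=3$, $t=m=1$}

Here $z_3\in k$. The smooth cubic surface $x_0^3+x_1^3+x_2^3+x_3^3=0$ is
$k$-rational, since it contains the two skew $k$-lines
$$x_0+x_1=x_2+x_3=0\qquad\text{and}\qquad x_0+z_3x_1=x_2+z_3x_3=0.$$
Multiplying $x_0,x_1,x_2$ by cube roots of unity and permuting them cyclically,
we get a group of automorphisms of order $3^4$.

\subsection{The other cases}

A lattice $\Lambda$ of rank $2$ with a continuous action of $\Gamma$ is the
character group of a $k$-torus $T$, and $T(k)=\Hom_\Gamma(\Lambda,k_s^*)$.
Every torus of dimension $2$ is $k$-rational (Voskresenski\u{\i},
[Vo 98, \S4.9]). Letting $T(k)$ act by translations, we thus embed
$T(k)\rtimes\Aut_\Gamma(\Lambda)$ in $\Cr(k)$. Take $n=m$ if $m$ is finite, and
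$n$ arbitrarily large otherwise.

\smallskip

Suppose that $\ell=2$ or $t\leqslant2$. Then $\chi_n$ takes its values in
$\{\pm1\}$. Let $\Gamma$ act on $\Lambda=\Z^2$ through this sign. Every
homomorphism $\Lambda\to\mu_{\ell^n}$ is equivariant, so $\Cr(k)$ contains
$(\Z/\ell^n\Z)^2\rtimes\GL_2(\Z)$. As $\GL_2(\Z)$ has subgroups of orders $8$
and $3$, we obtain the orders $2^{2n+3}$, $3^{2n+1}$ and $\ell^{2n}$ for
$\ell=2$, $\ell=3$ and $\ell>3$ respectively.

\smallskip

Suppose that $t\in\{3,4,6\}$, and let $u$ generate $\chi_n(\Gamma)$. It has order
$t$ both modulo $\ell^n$ and modulo $\ell$, so it is a root of the cyclotomic
polynomial $\Phi_t$ in $\Z/\ell^n\Z$. Take $\Lambda=\Z[X]/(\Phi_t)$, and let
$\gamma\in\Gamma$ act as multiplication by $X^j$ when $\chi_n(\gamma)=u^j$.
Evaluation at $u$ is an equivariant surjection
$\Lambda\to\Z/\ell^n\Z\simeq\mu_{\ell^n}$. It is an element of $T(k)$ of order
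$\ell^n$.

\section{Proof of Theorem 2.1.(i)}

\subsection{Generalization}

Call a geometrically integral $k$-surface {\it geometrically rational} if it is
birational to the plane over an algebraic closure of $k$. As in [Se 09], the
bound holds for all such surfaces.

\stmt{Theorem 4.1}{If a finite $\ell$-group $A$ acts faithfully, by
$k$-automorphisms, on a geometrically rational $k$-surface $S$, then
$v(A)\leqslant M(k,\ell)$.}

This implies Theorem 2.1.(i). Indeed, replace $A\subset\Cr(k)$ by an
$\ell$-Sylow subgroup, and take for $S$ the spectrum of the $k$-algebra generated
by the $A$-orbits of $X$ and $Y$.

\subsection{Reduction to finite fields}

This step is Minkowski's method, cf.\ [Se 07, \S6.5]. We use Chebotarev's
theorem in the following form ([Se 65]). Let $R$ be a normal domain, finitely
generated over $\Z$, of dimension $\geqslant1$. For a connected finite \'etale
Galois covering of $\operatorname{Spec}R$, every conjugacy class of the Galois
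group is the Frobenius class of some maximal ideal of $R$.

\stmt{Lemma 4.2}{Let $A$ be as in Theorem {\rm 4.1}, let $n\geqslant1$, and let
$u\in\chi_n(\Gamma)$. Then $A$ acts faithfully on a geometrically rational
surface over some finite field $\F_q$ with $q\equiv u\pmod{\ell^n}$.}

{\it Proof}. Over a finite extension of $k$, choose an isomorphism between
dense open subsets of $S$ and of the plane. There is a finitely generated
subring $R$ of $k$, containing $1/\ell$, such that $S$ and the action of $A$
are defined over $R$, and the isomorphism over a finite extension of $R$.
After inverting a non-zero element of $R$, we may assume that $R$ is normal, that
the fibers are geometrically integral surfaces on which $A$ acts faithfully, and
that the two open subsets meet every fiber ([Gr 66, \S\S8--9]). All the fibers
are then geometrically rational.

Adjoin $z_{\ell^n}$ to the polynomial ring $R[U]$, whose dimension is
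$\geqslant1$. This gives an \'etale Galois covering whose group is a subgroup of
$(\Z/\ell^n\Z)^*$ containing $\chi_n(\Gamma)$. The Frobenius element of a maximal
ideal with residue field $\F_q$ is the class of $q$. Choose the ideal so that
this class is $u$, and make the base change $R\to\F_q$. \hfill$\square$

\medskip

To prove Theorem 4.1 we may assume that $M(k,\ell)$ is finite. If $m$ is finite,
apply the lemma with $n=m+1$, choosing for $u$ a generator of $\chi_n(\Gamma)$ if
$\ell>2$, and an element other than $\pm1$ if $\ell=2$. By \S1, the invariants of
$\F_q$ are those of $k$. If $m=\infty$, then $\ell>3$ and $\varphi(t)>2$; we take
$n=1$ and $u$ a generator, which preserves $t$. In each case
$M(\F_q,\ell)=M(k,\ell)$.

{\it From now on, $k=\F_q$}. By equivariant completion and resolution of
singularities (cf.\ [DI 09, Lemma 6]), we also assume that {\it $S$ is smooth and
projective}.

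\subsection{Points and tangent planes}

Let $\Sb=S\otimes\overline{\F}_q$. The Frobenius automorphism acts on the lattice
$\Pic(\Sb)$ by an automorphism $F$ of finite order, which commutes with $A$.
Weil's formula ([Ma 86, \S27]) states that
\begin{equation}
|S(\F_{q^r})|=q^{2r}+\Tr(F^r)\,q^r+1\qquad\text{for all $r\geqslant1$.}\tag{4.3.1}
\end{equation}
We also need the following standard fact.

\stmt{Lemma 4.3}{Let $g\in A$, $g\neq1$, fix a point $P$ of $\Sb$, and let $dg$ be
its action on the tangent plane $T_P$. Then $dg\neq1$. If $\det(dg)=1$, then $P$
is an isolated fixed point of $g$.}

{\it Proof}. If $dg=1$, then $g$ acts unipotently on each
$\mathcal O_P/\mathfrak m_P^j$, hence trivially, since its order is prime to $q$.
It then acts trivially on $\mathcal O_P$, so $g=1$. Thus $dg\neq1$. As $dg$ is
diagonalizable, $\det(dg)=1$ implies that $1$ is not an eigenvalue. The tangent
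space at $P$ of the fixed locus of $g$ is then zero. \hfill$\square$

\subsection{The case $q\not\equiv1\pmod\ell$}

Here $\ell>2$ and $t\geqslant2$. Let $Z$ be the set of points of $\Sb$ which are
isolated fixed points of some element of $A$. It is finite, and stable under $A$
and under Frobenius. Call an integer $r\geqslant1$ {\it admissible} if it is prime
to $t$, to the order of $F$, and to the order of Frobenius acting on $Z$. Put
$$h(X)=X^2+\Tr(F)\,X+1-|Z\cap S(\F_q)|.$$

\stmt{Lemma 4.4}{If $r$ is admissible, then $|A|$ divides $h(q^r)$.}

{\it Proof}. Suppose that $g\in A$, $g\neq1$, fixes $P\in S(\F_{q^r})$. Then
$\det(dg)$ is an element of $\F_{q^r}^*$ of $\ell$-power order. It equals $1$,
because $q^r\not\equiv1\pmod\ell$. By Lemma 4.3, $P$ lies in $Z$. Hence $A$ acts
freely on $S(\F_{q^r})\smallsetminus Z$.

It remains to see that this set has $h(q^r)$ elements. Since $r$ is prime to the
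order of $F$, the number $\Tr(F^r)$ is a Galois conjugate of the integer $\Tr(F)$,
so the two are equal. Also, Frobenius and its $r$-th power have the same fixed
points in $Z$. Now apply (4.3.1). \hfill$\square$

\medskip

Let $r_0,r_1,r_2$ be distinct admissible integers, and let $x_i=q^{r_i}$. As $h$
is monic of degree $2$, Lagrange interpolation gives
\begin{multline*}
(x_1-x_2)h(x_0)+(x_2-x_0)h(x_1)+(x_0-x_1)h(x_2)\\
=(x_0-x_1)(x_0-x_2)(x_1-x_2).
\end{multline*}
The left side has valuation at least $v(A)+\min_{i<j} v(x_i-x_j)$. Therefore:

\medskip

\noindent(4.4.1)\quad{\it $v(A)$ is at most the sum of the two largest of the three
numbers $v(x_i-x_j)$, $i<j$.}

\medskip

Every invertible class modulo $t\ell^2$ contains admissible integers. So we may
take $(r_0,r_1,r_2)\equiv(1,2,4)\pmod{\ell^2}$, and prescribe invertible classes
modulo $t$ as we wish. Formula (1.2.1) gives:
$$\begin{array}{l|l|l|l}
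&r_0,r_1,r_2\bmod t&v(x_i-x_j)&\text{bound for }v(A)\\ \hline
t=2&1,\ 1,\ 1&m,\ m,\ m+v(3)&2m+v(3)\\
t=3,4,6&1,\ 1,\ -1&m,\ 0,\ 0&m\\
\varphi(t)>2&\text{pairwise distinct}&0,\ 0,\ 0&0
\end{array}$$
The last column is $M(k,\ell)$. This proves Theorem 4.1 when
$q\not\equiv1\pmod\ell$.

\subsection{The case $q\equiv1\pmod\ell$: reduction to minimal surfaces}

Now $\ell=2$ or $t=1$, and an extension of $\F_q$ of degree prime to $\ell$ leaves
$M(k,\ell)$ unchanged. After such an extension, the order of $F$ is a power of
$\ell$. This property is kept under birational morphisms $S\to S'$, since
$\Pic(\overline{S'})$ embeds in $\Pic(\Sb)$.

By the minimal model theorem of Manin and Iskovskikh ([Is 79],
[DI 09, Theorem 5]), after an $A$-equivariant birational $k$-morphism onto a
smooth surface we are in one of the following situations:

\smallskip

a) $A$ preserves a {\it conic bundle}, that is, a $k$-morphism $S\to C$ whose base
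and general fiber are smooth curves of genus $0$;

b) $S$ is a {\it Del Pezzo surface}, and $\Pic(S)^A$ has rank $1$.

\subsection{The conic bundle case}

We show that, if $A$ preserves a conic bundle, then
\begin{equation}
v(A)\leqslant 2\,v(q^2-1)=2m+2v(2).\tag{4.6.1}
\end{equation}
This number is at most $M(k,\ell)$.

As in [Se 09, \S4.3], consider the image and the kernel $B$ of $A\to\Aut(C)$. A
smooth curve of genus $0$ over a finite field is a projective line. So the image
lies in $\PGL_2(\F_q)$, of order $q(q^2-1)$. All but finitely many geometric fibers
are smooth and acted on faithfully by $B$. One of these is defined over $\F_{q^r}$
for some large $r$ prime to $\ell$. Thus $B$ embeds in $\PGL_2(\F_{q^r})$, and
$v(B)\leqslant v(q^{2r}-1)=v(q^2-1)$. This proves (4.6.1).

\subsection{The Del Pezzo case: a congruence}

Recall ([Ma 86, \S24]) that $\Sb$ is either $\PP_1\times\PP_1$ or the blow-up of
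$\PP_2$ at $8$ points or fewer, no three of them collinear. If $\rho$ is the rank
of $\Pic(\Sb)$ and $K$ is the canonical class, then $-K$ is ample,
$\rho\leqslant9$ and $K^2=10-\rho$.

Let $N=|S(\F_q)|$; it is non-zero by (4.3.1). By Lemma 4.3, $A$ acts freely on the
set of pairs consisting of a point $P\in S(\F_q)$ and an $\F_q$-basis of $T_P$.
There are $N(q^2-1)(q^2-q)$ such pairs, so
\begin{equation}
v(A)\leqslant v(N)+2m+v(2).\tag{4.7.1}
\end{equation}
Moreover $F$ is unipotent modulo $\ell$, so (4.3.1) gives
\begin{equation}
N\equiv\rho+2\pmod\ell.\tag{4.7.2}
\end{equation}
In particular, {\it Theorem {\rm 4.1} holds unless $\ell$ divides $\rho+2$}. We
assume from now on that it does.

\subsection{The Del Pezzo case: $\ell>2$}

Together, $A$ and $F$ generate an $\ell$-group of automorphisms of
$\Pic(\Sb)\otimes\Q$, whose space of invariants is the line $\Pic(S)^A\otimes\Q$.
A non-trivial irreducible $\Q$-representation of an $\ell$-group has dimension
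divisible by $\ell-1$, because a central element of order $\ell$ of the image makes
it a vector space over $\Q(z_\ell)$. Hence
$$\rho=1+(\ell-1)s,\qquad\text{with}\quad 0\leqslant s\leqslant 8/(\ell-1).$$
Then $\rho+2\equiv3-s\pmod\ell$. This is zero only if $\ell=3$ and $s=0$ or $3$.

If $s=0$, then $N=q^2+q+1\equiv3\pmod9$, and (4.7.1) gives
$v(A)\leqslant2m+1\leqslant M(k,3)$.

If $s=3$, then $\Sb$ is the blow-up of $\PP_2$ at six points. An automorphism which
is trivial on $\Pic(\Sb)$ descends to $\PP_2$ and fixes these points, so it is the
identity. Thus $A$ acts faithfully on $K^\perp\simeq\Z^6$. Since $|A|$ is odd, the
action remains faithful modulo $2$. Hence $|A|$ divides
$|\GL_6(\F_2)|=2^{15}\cdot3\cdot7\cdot15\cdot31\cdot63$, and $v(A)\leqslant4$. As
$t=1$, this is at most $M(k,3)$.

\subsection{The Del Pezzo case: $\ell=2$}

Here $\rho$ is even, so $K^2\geqslant2$. Call $f\in\Pic(\Sb)$ a {\it conic class} if
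$f^2=0$ and $K\cdot f=-2$. We recall the proof of the following classical fact
(cf.\ [Bl 06, \S4.3]).

\stmt{Lemma 4.5}{Each conic class is the class of the fibers of a conic bundle on
$\Sb$. The number of conic classes is $1$, $2$, $3$, $10$ or $126$.}

{\it Proof}. By Riemann--Roch, $\dim|f|\geqslant1$. A non-integral member of $|f|$
is a sum of two curves $E$ with $K\cdot E=-1$. By adjunction and the Hodge index
theorem these have $E^2=-1$, and so do not move. Hence the general member of $|f|$
is integral, of genus $0$. Since $f^2=0$, the system $|f|$ is a pencil without base
points.

There are two conic classes on $\PP_1\times\PP_1$. On the blow-up of $\PP_2$ at
$7$ points or fewer, describe a class by its degree $d$ and its multiplicities
$a_i$. The conditions are $\sum a_i=3d-2$ and $\sum a_i^2=d^2$. By Cauchy--Schwarz,
$1\leqslant d\leqslant5$. Up to order, with zeros omitted and exponents denoting
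repetition, the solutions are
$$(1;1),\quad(2;1^4),\quad(3;2,1^5),\quad(4;2^3,1^4),\quad(5;2^6,1).$$
For $1,3,5,7$ points this makes $1$, $3$, $5+5$ and $7+35+42+35+7$ classes.
\hfill$\square$

\medskip

None of these numbers is divisible by $4$. So the $2$-group generated by $A$ and
$F$ has an orbit $\{f,f'\}$ consisting of one or two conic classes. The stabilizer
$A'$ of $f$ in $A$ has index at most $2$.

If $F$ fixes $f$, the corresponding conic bundle is defined over $\F_q$. Applying
(4.6.1) to $A'$, we get $v(A)\leqslant1+(2m+2)=M(k,2)$.

Otherwise $f$ and $f'$ define two conic bundles $\pi$ and $\pi'$ over $\F_{q^2}$,
which are conjugate over $\F_q$. The group $A'$ acts on the base of $\pi$ through
$\PGL_2(\F_{q^2})$, whose order has valuation $v(q^4-1)=m+2$. The kernel $B$ of this
action commutes with Frobenius, so it acts trivially on the base of $\pi'$ as well.
Therefore $|B|$ is at most the degree $f\cdot f'$ of the generically finite map
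$(\pi,\pi'):\Sb\to\PP_1\times\PP_1$. By the Hodge index theorem,
$$4\,f\cdot f'\leqslant K^2\,(f+f')^2\leqslant\big(K\cdot(f+f')\big)^2=16.$$
Hence $|B|\leqslant4$. Since $m\geqslant2$, we get
$v(A)\leqslant1+(m+2)+2\leqslant2m+3$.

\medskip

Theorem 4.1 is now proved, and with it Theorem 2.1.

\subsection{Remarks}

1. The count of \S4.4 also gives a bound when $q\equiv1\pmod\ell$, again without
minimal models. By Lemma 4.3, $A$ acts freely on the pairs $(P,\omega)$ with
$P\in S(\F_{q^r})\smallsetminus Z$ and $0\neq\omega\in\bigwedge^2T_P$. So $|A|$
divides $(q^r-1)h(q^r)$ for admissible $r$ (for $\ell=2$, drop the condition
involving $t$). The exponents $1,2,4$ modulo $\ell^2$ give $v(A)\leqslant3m+v(3)$
for $\ell>2$, and the exponents $1,3,5$ modulo $8$ give $v(A)\leqslant3m+3$ for
$\ell=2$. For $\ell=3$ and $m=1$, this is the exceptional value $4$. In the other
cases, the only role of \S\S4.5--4.9 is to improve $3m$ to $2m$.

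\smallskip

\noindent
2. Some ingredients have close relatives in the literature. Statement (4.4.1) is an
elementary case of Bhargava's bound for the fixed divisor of a polynomial on a set of
integers [Bh 98]. Over an algebraically closed field of characteristic $0$, Prokhorov
and Shramov [PS 18] show that an $\ell$-group with $\ell\geqslant5$ has a fixed point
on a rational surface, and then let it act on the tangent plane; for Del Pezzo
surfaces they count exceptional curves modulo $\ell$. Sections 4.7--4.9 are in the
same spirit. See [Ha 19] for general fixed point theorems of this kind, and [Zh 01]
for the count of the Picard rank modulo $\ell-1$ in the case of a cyclic group.

\bigskip

\begin{center}
{\bf References}
\end{center}

[Bh 98] M. Bhargava, {\it Generalized factorials and fixed divisors over subsets of a
Dedekind domain}, J. Number Theory {\bf 72} (1998), 67--75.

[Bl 06] J. Blanc, {\it Finite abelian subgroups of the Cremona group of the plane},
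thesis, Univ. Gen\`eve, 2006, arXiv:math/0610368.

[DI 09] I.V. Dolgachev and V.A. Iskovskikh, {\it On elements of prime order in the
plane Cremona group over a perfect field}, Int. Math. Res. Not. (2009), no.~18,
3467--3485; numbering as in arXiv:0707.4305.

[Gr 66] A. Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique} IV, 3e
partie, Publ. Math. IHES {\bf 28} (1966).

[Ha 19] O. Haution, {\it Fixed point theorems involving numerical invariants},
Compositio Math. {\bf 155} (2019), 260--288.

[Is 79] V.A. Iskovskikh, {\it Minimal models of rational surfaces over arbitrary
fields}, Izv. Akad. Nauk SSSR {\bf 43} (1979), 19--43; English translation: Math.
USSR Izv. {\bf 14} (1980), 17--39.

[Ma 86] Y.I. Manin, {\it Cubic Forms: Algebra, Geometry, Arithmetic}, 2nd edition,
North-Holland, Amsterdam, 1986.

[Mi 87] H. Minkowski, {\it Zur Theorie der positiven quadratischen Formen}, J. reine
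angew. Math. {\bf 101} (1887), 196--202.

[PS 18] Yu. Prokhorov and C. Shramov, {\it $p$-subgroups in the space Cremona group},
Math. Nachr. {\bf 291} (2018), 1374--1389, arXiv:1610.02990.

[Se 65] J-P. Serre, {\it Zeta and $L$ functions}, in {\it Arithmetical Algebraic
Geometry}, Harper and Row, New York, 1965, 82--92.

[Se 07] J-P. Serre, {\it Bounds for the orders of the finite subgroups of $G(k)$}, in
{\it Group Representation Theory}, EPFL Press, Lausanne, 2007.

[Se 09] J-P. Serre, {\it A Minkowski-style bound for the orders of the finite
subgroups of the Cremona group of rank $2$ over an arbitrary field}, Moscow Math. J.
{\bf 9} (2009), 183--198, arXiv:0903.0514.

[Vo 98] V.E. Voskresenski\u{\i}, {\it Algebraic Groups and Their Birational
Invariants}, Transl. Math. Monographs {\bf 179}, AMS, 1998.

[Zh 01] D.-Q. Zhang, {\it Automorphisms of finite order on rational surfaces},
J. Algebra {\bf 238} (2001), 560--589, arXiv:math/0009126.

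\end{document}
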